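\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2cm,right=2cm,top=2.5cm,bottom=2.5cm]{geometry}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{algorithm}{Algorithm}
\DeclareMathOperator{\argmin}{argmin}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\vol}{vol}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}

\title{Limit laws of Gibbs measures with arbitrarily degenerate minimum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the rate of convergence and the limit law, as $t\to0$, of the Gibbs measure with density proportional to $e^{-f/t}$, with no restriction on the way the minimum degenerates. Suppose first that $f$ is analytic, or finitely differentiable with minima of finite type. On each of finitely many cells, a volume-preserving shear followed by explicit monomial and logarithmic rescalings gives convergence in total variation. The limit is the product of a uniform law on a polytope and a density $e^{-g}$ with $g$ quasi-homogeneous, and we bound the error. This removes, at every order, the coercivity and vanishing assumptions of a theorem of Bras. We then treat infinitely flat minima. For every $f$ definable in the Pfaffian closure of $\R_{\rm an}$, finitely many affine maps and logarithms, applied one coordinate at a time, give a limit with a density. The number of logarithms cannot be bounded, and the result extends neither to all smooth functions nor to all o-minimal structures.
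\end{abstract}

\section{Introduction}

Let $f:\R^d\to\R$ be a function to be minimized, and let $\pi_t$ be the probability measure with density proportional to $e^{-f/t}$. It is the equilibrium of the Langevin diffusion at temperature $t$, and the law that simulated annealing tries to follow. As $t\to0$ it concentrates near $\argmin(f)$. The scale and the shape of this concentration tell how well a sample $X_t\sim\pi_t$ locates a minimizer.

\medskip

When the Hessian is definite, the scale is $t^{1/2}$ and the shape is Gaussian \cite{hwang}. Athreya and Hwang \cite{AH} showed that $(t^{-\alpha_i}(X_t)_i)_i$ converges to a density proportional to $e^{-g}$ if $f(t^{\alpha_1}h_1,\dots,t^{\alpha_d}h_d)/t\to g(h)$ and a domination condition holds. Bras \cite{bras} constructed the exponents, an orthonormal basis and a polynomial $g$ from the derivatives of $f$ at a strict polynomial minimum of order $2p$. His theorem needs $g$ to be coercive, and for $p\ge5$ it needs certain cross derivatives to vanish. Both conditions fail for simple polynomials. He also treats some non-coercive cases in blocks of two variables and one infinitely flat radial example, and leaves the general case open.

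More recently Ievlev \cite{ievlev} allowed curved cells and non-coercive limits, but there the cells and the limiting model are hypotheses. For analytic $f$, resolution of singularities gives the asymptotics $Mt^\lambda\log^n(1/t)$ of the normalizing constant, hence the limit of $\pi_t$ before rescaling \cite{AGV,watanabe}. See \cite{larsson,WZ} for recent uses of this in the study of Langevin dynamics.

\medskip

We prove a limit theorem with no condition on the degeneracy. The changes of variables have to be nonlinear, since even a polynomial may admit no affine normalization whose limit has a density. For minima of finite type, we replace the rotation of \cite{bras} by shears $y_i=\pm(x_i-\theta_i(x_1,\dots,x_{i-1}))$ on finitely many cells. A linear program then gives the exponents, and selects $n$ coordinates that must be observed on a logarithmic scale (Theorem \ref{thm:finite}). For flat minima a single logarithm is no longer enough. We prove that finitely many always suffice when $f$ is tame, a class which contains every function built from exponentials, logarithms and restricted analytic functions (Theorem \ref{thm:tame}). The natural further statement, for every function definable in an o-minimal structure, is false (Theorem \ref{thm:sharp}).

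Several of our tools are borrowed. Shears that turn a function into a monomial come from the preparation theorem of Parusi\'nski and Lion--Rolin \cite{parusinski,LR}, which was applied to volumes and integrals in \cite{CLR,CM}. Iterated logarithms with moving centres also appear in \cite{LR}. Uniform laws on polytopes arise as logarithmic limits of complex volume forms in \cite{BJ}. Iterated logarithmic derivatives are the basis of Rosenlicht's asymptotic integration \cite{rosenlicht}. The use of the valuation inequality to control solutions of differential equations is due to Lion, Miller and Speissegger \cite{LMS}, and Freni \cite{freni} studies a closely related finiteness property of o-minimal theories.

\medskip

Section \ref{sec:def} fixes the notation, and Section \ref{sec:main} states the problem and the results. In Section \ref{sec:expansion} we expand $f$ on a cell, and in Section \ref{sec:proof} we deduce Theorem \ref{thm:finite}. Section \ref{sec:flat} is devoted to flat minima and Section \ref{sec:counter} to counter-examples. The appendix contains the one model-theoretic lemma that we need.

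\section{Definitions and notations}\label{sec:def}

We write $Z_t=\int e^{-f/t}$, $\pi_t=Z_t^{-1}e^{-f/t}dx$ and $\tau=\log(1/t)$, and $X_t$ has law $\pi_t$. All limits are taken as $t\to0$. The letters $c,C$ denote positive constants independent of $t$. We put $x_{<i}=(x_1,\dots,x_{i-1})$, $y^\gamma=\prod_iy_i^{\gamma_i}$, $s^\alpha*h=(s^{\alpha_i}h_i)_i$ and $\one=(1,\dots,1)$. The $k$-fold iterates of $\log$ and $\exp$ are $\log_k$ and $\exp_k$.

We use \emph{Hoffman's lemma} \cite{hoffman}: if $K=\{\varphi_1\le0,\dots,\varphi_q\le0\}$ is non-empty and the $\varphi_j$ are affine, then $\dist(w,K)\le C\max_j\varphi_j(w)^+$ for all $w$.

For o-minimal structures on the real field we refer to \cite{vdD}. We freely use $\mathcal C^k$ cell decomposition, definable choice, the existence of one-sided limits of definable functions, and the fact that a definable set is null if and only if it has empty interior. \emph{Subanalytic} means definable in $\R_{\rm an}$, the real field with restricted analytic functions.

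\begin{definition}
Fix a polynomially bounded o-minimal structure $\mathcal R_0$ with analytic cell decomposition, for instance $\R_{\rm an}$. Let $\mathcal P$ be its Pfaffian closure, which is o-minimal \cite{speissegger}. Fix a reduct $\mathcal R$ of $\mathcal P$ that expands the real exponential field. A set or a function is \emph{tame} if it is definable in $\mathcal R$. A family indexed by $t$ is tame if it is tame jointly in $t$ and its other variables.
\end{definition}

One may take $\mathcal R=\R_{\rm an,exp}$, in which $e^{-1/\|x\|^2}$ is tame, or $\mathcal R=\mathcal P$, in which the error function is tame as well.

\section{Convergence of Gibbs measures}\label{sec:main}

\subsection{Properties of Gibbs measures}

If $e^{-f}\in L^1(\R^d)$ and $f\ge c$ on a Borel set $B$, then for $t\le1$
\begin{equation}\label{eq:local}
\int_Be^{-f/t}\le e^{c-c/t}\int e^{-f}.
\end{equation}
Thus only a neighbourhood of the minima matters. The theorem that we extend is the following.

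\begin{theorem}[Bras \cite{bras}]\label{thm:bras}
Let $f$ be $\mathcal C^{2p}$ and coercive, with $e^{-f}\in L^1(\R^d)$ and a unique global minimum $f(0)=0$. Assume that the minimum is strict polynomial of order $2p$: the Taylor polynomial of order $2p$ is the first to be positive on a punctured neighbourhood of $0$. Let the orthogonal matrix $B$, the exponents $\alpha_i\in\{\frac12,\dots,\frac1{2p}\}$ and the polynomial $g$ be given by Algorithm 1 of \cite{bras}. Assume that $g$ is coercive and, if $p\ge5$, that the even cross terms of weight less than $1$ vanish. Then $t^{-\alpha}*B^{-1}X_t$ converges in law to a density proportional to $e^{-g}$.
\end{theorem}

Under these assumptions $f(B(t^\alpha*h))/t\to g(h)$ uniformly on the compact set $\{g=1\}$. Hence $f(Bx)\sim g(x)\ge c\|x\|^{2p}$ near $0$. This lower bound is all that we shall keep.

\subsection{Statement of the problem}

\begin{definition}\label{def:normal}
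A family of maps $\Psi_t$ is \emph{log-affine of depth at most $k$} if, for each $i$, its $i$-th coordinate has the form
\begin{equation}\label{eq:logaffine}
b\,(\ell_r-a_r),\qquad\text{where}\quad \ell_0=x_i,\quad \ell_{j+1}=\log|\ell_j-a_j|.
\end{equation}
Here $r\le k$ depends only on $i$, and $a_0,\dots,a_r,b$ are functions of $(t,x_{<i})$.

A \emph{normal form} of $(\pi_t)$ consists of disjoint Borel sets $A_{1,t},\dots,A_{m,t}$ and injective log-affine maps $\Psi_{j,t}:A_{j,t}\to\R^d$ with two properties:
\begin{enumerate}
\item the probabilities $\pi_t(A_{j,t})$ have positive limits, whose sum is $1$;
\item the law of $\Psi_{j,t}(X_t)$ given $X_t\in A_{j,t}$ converges in total variation to a probability density on $\R^d$.
\end{enumerate}
\end{definition}

The problem is to find a normal form. In the basis $B$, the rescaling of Theorem \ref{thm:bras} has depth $0$ and uses a single set. The following polynomial, whose non-coercive part is singled out in \cite{bras} as beyond the method given there, shows what else can happen:
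\begin{equation}\label{eq:example}
f(x)=(x_1-x_2^2)^2+(x_1-x_3^2)^2+x_1^6 .
\end{equation}
We check in Section \ref{sec:counter} that, at $x=X_t$,
\begin{equation}\label{eq:exlimit}
\left(\frac{\log x_1}{\log t},\ \frac{|x_2|-\sqrt{x_1}}{\sqrt{t/x_1}},\ \frac{|x_3|-\sqrt{x_1}}{\sqrt{t/x_1}}\right)\longrightarrow\mathcal U\big[\tfrac16,\tfrac12\big]\otimes\tfrac4\pi e^{-4h_2^2-4h_3^2}dh_2dh_3 .
\end{equation}
The exponent of the first coordinate remains random in the limit.

\subsection{Main results: rates of convergence and limit laws}

\begin{theorem}[Finite type case]\label{thm:finite}
Let $f:\R^d\to\R$ be continuous and coercive, with $\min f=0$ and $e^{-f}\in L^1(\R^d)$. Assume one of the following:
\begin{enumerate}
\item[(a)] $f$ is analytic near $\argmin(f)$;
\item[(b)] $\argmin(f)$ is finite and, for some $N$, near each minimizer $x^\star$ the function $f$ is $\mathcal C^N$ and $f(x)\ge c\|x-x^\star\|^N$.
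\end{enumerate}
Let $\lambda$, $n$ and the cells $A_1,\dots,A_m$, with their data $\Psi_{j,t}$, $P_j$, $g_j$, be given by Algorithm \ref{algo} below. Then:
\begin{enumerate}
\item For $v$ in the interior of $P_j$ and $g_j(h)<\infty$, we have $f(\Psi_{j,t}^{-1}(v,h))/t\to g_j(h)$. Moreover $g_j(s^\alpha*h)=s\,g_j(h)$ for $s>0$, where $\alpha$ is the vector of exponents of $A_j$.
\item The numbers $M_j=\vol(P_j)\int e^{-g_j}$ are positive and finite. With $M=\sum_jM_j$,
$$Z_t/(t^\lambda\tau^n)\to M,\qquad \pi_t(A_j)\to M_j/M .$$
\item Given $X_t\in A_j$, the law of $\Psi_{j,t}(X_t)$ converges in total variation to $M_j^{-1}1_{P_j}(v)\,e^{-g_j(h)}\,dv\,dh$.
\item In case (a), and in case (b) if $f$ is $\mathcal C^{N+1}$ near its minima, the errors in 2 and 3 are $O(t^c)$ if $n=0$ and $O(1/\log(1/t))$ if $n\ge1$.
\end{enumerate}
\end{theorem}

\begin{algorithm}\label{algo}\leavevmode
\begin{enumerate}
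\item Cover $\argmin(f)$ by a finite union $S$ of small open balls. In case (a) put $f_0=f$. In case (b) take disjoint balls centred at the minimizers, and let $f_0$ be the Taylor polynomial of order $N$ on each.
\item Split $S$, up to a null set, into the cells of Proposition \ref{prop:monomial}. Each has coordinates $y_i=\pm(x_i-\theta_i(x_{<i}))>0$ in which $f_0$ is a monomial $y^r$ times a unit. Let $K$ be the cone \eqref{eq:cone} of the cell, and discard the cell if $r\cdot w=0$ for all $w\in K$.
\item Solve the linear program $\lambda=\min\{\one\cdot w:\ w\in K,\ r\cdot w=1\}$. Let $Q$ be the polytope of minimizers.
\item Let $I$ be the set of indices $i$ such that $w_i$ is not an affine function of $w_{<i}$ on $\aff Q$. Let $P$ be the projection of $Q$ on $\R^I$. For $i\notin I$ define the rationals $\alpha_i,\beta_{ij}$ by $w_i=\alpha_i+\sum_{j\in I,\,j<i}\beta_{ij}w_j$ on $\aff Q$.
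\item Define $g$ by \eqref{eq:g}, and $\Psi_t(x)=(v,h)$ by
$$v_i=\frac{\log y_i}{\log t}\quad(i\in I),\qquad h_i=\frac{y_i}{t^{\alpha_i}\prod_{j\in I,\,j<i}y_j^{\beta_{ij}}}\quad(i\notin I).$$
\item Keep the cells with the smallest $\lambda$ and, among them, those with the largest $n=|I|$.
\end{enumerate}
\end{algorithm}

\textbf{Remarks:}
\begin{enumerate}
\item This is a normal form of depth at most $1$, on cells that do not depend on $t$. If $n=0$, then $P$ is a point, of volume $1$ by convention, and $\Psi_t(x)=t^{-\alpha}*y$. We then get the conclusion of Theorem \ref{thm:bras} with a shear in place of $B$.
\item We have $\lambda=\sum_{i\notin I}\alpha_i$. By point 2, $\lambda$ and $n$ do not depend on the choices made. For analytic $f$, $\lambda$ is the real log canonical threshold and $n+1$ is its multiplicity.
\item The function $g$ need not be coercive. For $x_1^4+x_1^2x_2^4+x_2^{10}$, the counter-example of order $10$ in \cite{bras}, the scales are $t^{1/4}$ and $t^{1/8}$, and $g=h_1^4+h_1^2h_2^4$.
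\item Multiple wells are included. In case (b), the limit of $\pi_t$ gives to each minimizer the sum of the weights $M_j/M$ of the cells in its ball. The proof also applies to $\pi_t$ conditioned on any one ball, even a ball whose weight tends to $0$.
\item The error $1/\log(1/t)$ is attained in \eqref{eq:exlimit}.
\end{enumerate}

\begin{theorem}[Tame case]\label{thm:tame}
Let $f:\R^d\to[0,+\infty]$ be tame, with $0<\int e^{-f}<\infty$. Then $(\pi_t)$ has a normal form in which the sets, the coefficients and the limit densities are tame. Moreover, for every tame family $\phi_t:\R^d\to\R^q$, the vector $\phi_t(X_t)$ converges in law in $[-\infty,\infty]^q$.
\end{theorem}

No continuity, coercivity or growth condition is needed, and $\argmin(f)$ is arbitrary. Taking $\phi_t(x)=x$ shows that $\pi_t$ converges weakly if $f$ is coercive. Unlike Theorem \ref{thm:finite}, this result gives neither closed formulas for the coefficients nor an error bound.

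\begin{theorem}[Optimality]\label{thm:sharp}
In each of the following statements $f$ is continuous and coercive, with a unique global minimum and $e^{-f}\in L^1$.
\begin{enumerate}
\item The polynomial \eqref{eq:example} has no normal form of depth $0$. Nor does any affine image of $X_t$ converge to a density.
\item For each $k\ge2$, some $f$ definable in $\R_{\exp}$ has no normal form of depth less than $k$.
\item Every o-minimal structure that is not exponentially bounded defines an $f$ with no normal form at all.
\item Some $\mathcal C^\infty$ function with a strict polynomial minimum of order $4$ has no normal form definable in an o-minimal structure.
\end{enumerate}
\end{theorem}

In points 1--3 the sets and the coefficients are not required to be definable. Structures as in point 3 exist by the recent preprint \cite{trans}. Point 4 shows that the lower bound in (b) cannot be replaced by the strict polynomial condition. We do not characterize the o-minimal structures for which Theorem \ref{thm:tame} holds.

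\section{Expansion of $f$ near a minimum of finite type}\label{sec:expansion}

\subsection{Monomial form}

We start from the subanalytic preparation theorem \cite{parusinski,LR}; see also \cite{CM}.

\begin{theorem}[Parusi\'nski, Lion--Rolin]\label{thm:prep}
Let $\phi_1,\dots,\phi_k$ be subanalytic functions on a subanalytic set $S\subset\R^{d-1}\times\R$. Up to a null set, $S$ is a finite disjoint union of open subanalytic cells with the following property. On each there is a continuous subanalytic function $\theta(x')$, never equal to $x_d$, such that with $y=|x_d-\theta(x')|$,
\begin{equation}\label{eq:prep}
\phi_j=c_j(x')\,y^{r_j}\,V_j\big(e_1(x')y^{s_1},\dots,e_q(x')y^{s_q}\big).
\end{equation}
Here the exponents are rational and the $c_j,e_l$ are subanalytic. The arguments of $V_j$ are bounded on the cell, and $V_j$ is analytic and positive near the closure of their range.
\end{theorem}

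A \emph{sheared cell} is a set
$$A=\{x:\ a_i<y_i<b_i\ \text{ for }1\le i\le d\},\qquad y_i=\pm(x_i-\theta_i),$$
where $\theta_i,a_i,b_i$ are continuous subanalytic functions of $x_{<i}$, defined on the set given by the first $i-1$ conditions. We require $b_i>0$, and either $a_i\equiv0$ or $0<2a_i\le b_i$. The map $x\mapsto y$ is injective and preserves volume.

A \emph{unit} on $A$ is a function $U(y^{\gamma_1},\dots,y^{\gamma_q})$, where the $\gamma_l\in\mathbb Q^d$ give monomials bounded on $A$, and $U$ is Lipschitz on $\R^q$ with values in a compact subset of $(0,\infty)$. Note that every positive, locally Lipschitz function on a compact subset of $\R^q$ extends to such a $U$. A function is \emph{prepared} if it is zero, or is $\pm y^r$ times a unit with $r\in\mathbb Q^d$.

\begin{proposition}\label{prop:monomial}
Let $\phi_1,\dots,\phi_k$ be subanalytic functions on a bounded subanalytic set $S\subset\R^d$. Up to a null set, $S$ is a finite disjoint union of sheared cells. On each of them $y$ is bounded, the $\phi_j$ are prepared, and $a_i,b_i$ are prepared functions of $y_{<i}$.
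\end{proposition}

\begin{proof}
We use induction on $d$, the case $d=0$ being trivial. On a cell of Theorem \ref{thm:prep}, $y$ ranges over an interval $(a(x'),b(x'))$ with $0\le a<b<\infty$. Split the base according to whether $a=0$, $0<2a\le b$ or $b<2a$.

In the last case, move the centre so that the new coordinate is $\tilde y=y-a\in(0,b-a)$. Then $y=a(1+\tilde y/a)$ with $0<\tilde y/a<1$. The form \eqref{eq:prep} therefore persists, with the bounded arguments $e_la^{s_l}$ and $\tilde y/a$. So we may assume that $a=0$ or $2a\le b$. In particular $y<b\le2(b-a)$ is bounded.

Now apply the induction hypothesis to the base and to the functions $a,b,c_j,e_l$. Each argument $e_ly^{s_l}$ becomes a prepared function. As it is bounded, so is its monomial. Hence $V_j$ evaluated at these arguments is a unit, and $\phi_j$ is prepared.
\end{proof}

\subsection{The cone of a cell}

Fix a cell $A$ on which a bounded positive function $f_0=y^rU$ is prepared. Write $a_i=y^{p_i}U_i^-$ if $a_i\ne0$, and $b_i=y^{q_i}U_i^+$. We use these formulas to extend $a_i$ and $b_i$ to all positive $y_{<i}$. Let $\Xi$ be the image of $A$ under $\xi=(-\log y_i)_i$, and let
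\begin{equation}\label{eq:cone}
K=\{w\in\R^d:\ q_i\cdot w\le w_i\le p_i\cdot w\ \text{ for all }i\},
\end{equation}
where the upper bound is omitted if $a_i=0$.

\begin{lemma}\label{lem:cone}
The Hausdorff distance between $\Xi$ and $K$ is finite. In particular, if $y^\gamma$ is bounded on $A$, then $\gamma\cdot w\ge0$ on $K$.
\end{lemma}

\begin{proof}
Points of $\Xi$ satisfy the inequalities \eqref{eq:cone} up to bounded errors, so they are within bounded distance of $K$ by Hoffman's lemma. Conversely let $w\in K$, and suppose that $\xi_{<i}$ has been chosen in the projection of $\Xi$, within bounded distance of $w_{<i}$. The admissible $\xi_i$ form a non-empty interval with ends $q_i\cdot w+O(1)$ and $p_i\cdot w+O(1)$ (or $+\infty$). So we can choose $\xi_i=w_i+O(1)$. Finally, a linear form bounded below on a cone is non-negative on it.
\end{proof}

It follows that $K\subset[0,\infty)^d$ and that $r\cdot w\ge0$ on $K$. If $r\cdot w$ vanishes on $K$, then $f_0\ge c$ on $A$. Assume from now on that it does not. The linear program of Algorithm \ref{algo} then has a value $\lambda>0$, and $Q$ is a non-empty compact rational polytope.

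The coordinates $v=w_I$ parametrize $\aff Q$, and we write $w(v)$ for the corresponding point. On $\aff Q$ we have $r\cdot w=1$ and $\one\cdot w=\lambda$, so that $Q=K\cap\aff Q$. Also $w(0)=\alpha$, where we put $\alpha_i=0$ for $i\in I$.

Call a monomial $y^\gamma$ that is bounded on $A$ \emph{neutral} if $\gamma\cdot w=0$ on $Q$. Let $h\in(0,\infty)^{I^c}$ and $h^\gamma=\prod_{i\notin I}h_i^{\gamma_i}$. For a unit $U$, define $\overline U(h)$ by replacing each neutral monomial $y^\gamma$ by $h^\gamma$ and every other monomial by $0$.

The monomials $y_i/y^{q_i}$ and $y^{p_i}/y_i$ are bounded on $A$. By the definition of $I$, they are not neutral when $i\in I$. For $i\notin I$, put $\bar b_i=h^{q_i}\overline{U_i^+}$ if $y_i/y^{q_i}$ is neutral, and $\bar b_i=+\infty$ otherwise. Put $\bar a_i=h^{p_i}\overline{U_i^-}$ if $a_i\neq0$ and $y^{p_i}/y_i$ is neutral, and $\bar a_i=0$ otherwise. These functions depend only on $h_{<i}$. Finally set
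\begin{equation}\label{eq:g}
\Omega=\{h:\ \bar a_i<h_i<\bar b_i\ \text{ for all }i\notin I\},\qquad
g(h)=\begin{cases}h^r\,\overline U(h)&\text{if }h\in\Omega,\\+\infty&\text{otherwise.}\end{cases}
\end{equation}
A neutral exponent satisfies $\gamma\cdot\alpha=0$, whereas $r\cdot\alpha=1$. Hence $g(s^\alpha*h)=s\,g(h)$.

\subsection{The limit on a cell}

\begin{proposition}\label{prop:cell}
For $v$ in the interior of $P$ and $h\in\Omega$, the point $\Psi_t^{-1}(v,h)$ lies in $A$ for small $t$, and $f_0(\Psi_t^{-1}(v,h))/t\to g(h)$. We have $0<\int e^{-g}<\infty$. The image under $\Psi_t$ of the measure $t^{-\lambda}\tau^{-|I|}1_Ae^{-f_0/t}dx$ converges in total variation to $1_P(v)e^{-g(h)}dv\,dh$. The error is $O(t^c)$ if $I=\emptyset$, and $O(1/\tau)$ otherwise.
\end{proposition}

\begin{proof}
Put $\eta_i=-\log h_i$ for $i\notin I$, and $\eta_i=0$ for $i\in I$. The definition of $\Psi_t$ reads $\xi=\tau w(v)+\eta$. Therefore
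$$dx=e^{-\one\cdot\xi}d\xi=t^\lambda\tau^{|I|}e^{-\one\cdot\eta}\,dv\,d\eta=t^\lambda\tau^{|I|}\,dv\,dh,\qquad f_0/t=e^{-r\cdot\eta}\,U .$$
In the variables $(v,\eta)$, we have to compare the densities
$$\rho_t=1_\Xi(\xi)\exp\big(-\one\cdot\eta-e^{-r\cdot\eta}U\big)\quad\text{and}\quad\rho=1_P(v)1_\Omega(h)\exp\big(-\one\cdot\eta-e^{-r\cdot\eta}\overline U\big).$$
Let $\delta=\delta(v)$ be the distance from $v$ to the boundary of $P$, with $\delta=1$ if $I=\emptyset$.

\medskip
\textbf{Pointwise limit.} Let $v$ be interior to $P$. A neutral monomial equals $h^\gamma$. For any other bounded monomial, $\gamma\cdot w(v)$ is an affine function of $v$, non-negative on $P$ and not identically zero. It is thus at least $c\delta$, and
\begin{equation}\label{eq:small}
y^\gamma\le\exp(-c\tau\delta+C\|\eta\|).
\end{equation}
Hence each unit $U$ tends to $\overline U$. The ratios $y_i/b_i$ and $a_i/y_i$ tend to $h_i/\bar b_i$ and $\bar a_i/h_i$ for $i\notin I$, and to $0$ for $i\in I$. This proves the first assertion.

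If $h_{<i}$ satisfies the conditions of $\Omega$ with index less than $i$, then $y_{<i}$ lies in the projection of $A$ for small $t$. So $2a_i\le b_i$, and in the limit $2\bar a_i\le\bar b_i$. Since $\bar a_i<\infty$ and $\bar b_i>0$, induction on $i$ shows that the open set $\Omega$ is non-empty. Thus $\int e^{-g}>0$.

\medskip
\textbf{Tail bound.} The linear form $\varphi(w)=\one\cdot w-\lambda\,r\cdot w$ is non-negative on $K$ and vanishes on $\aff Q$. Its zero set in $K$ is $\R_+Q$. For $\xi\in\Xi$, Lemma \ref{lem:cone} and Hoffman's lemma give
$$\varphi(\eta)=\varphi(\xi)\ge c\dist(\xi,\R_+Q)-C\ge c\dist(\eta,\operatorname{span}Q)-C .$$
The function $\dist(\eta,\operatorname{span}Q)+|r\cdot\eta|$ is a norm on $\{\eta_I=0\}$. Indeed, if it vanishes then $\eta$ is parallel to $\aff Q$, and such a vector is determined by $\eta_I$. With $c_0=\frac12\inf U$, we obtain
\begin{equation}\label{eq:tail}
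\one\cdot\eta+c_0e^{-r\cdot\eta}=\varphi(\eta)+\big(\lambda\,r\cdot\eta+c_0e^{-r\cdot\eta}\big)\ge c\|\eta\|-C .
\end{equation}
By the first assertion, \eqref{eq:tail} also holds whenever $h\in\Omega$. So $\rho_t$ and $\rho$ are at most $Ce^{-c\|\eta\|}$, and $\int e^{-g}<\infty$.

\medskip
\textbf{Error.} We claim that for $v$ outside the boundary of $P$,
\begin{equation}\label{eq:error}
\int|\rho_t-\rho|\,d\eta\le Ce^{-c\tau\delta(v)} .
\end{equation}
Integrating in $v$ then completes the proof. By the tail bound we may assume that $\tau\delta$ is large, and we may ignore the region $\|\eta\|>\varepsilon\tau\delta$ for any fixed $\varepsilon>0$.

If $v\notin P$, then $\rho=0$. Hoffman's lemma for $Q=K\cap\aff Q$ gives $\dist(w(v),K)\ge c\delta$. For $\varepsilon$ small, Lemma \ref{lem:cone} then shows that $\rho_t=0$ in the remaining region.

If $v\in P$ and $\varepsilon$ is small, \eqref{eq:small} shows that all the non-neutral monomials that occur are at most $\kappa=e^{-c\tau\delta}$ in the remaining region. There, each unit is within $C\kappa$ of its limit, and each constraint of $A$ whose monomial is not neutral is satisfied. So $1_\Xi(\xi)$ and $1_\Omega(h)$ can differ only where some $\eta_i$ is within $C\kappa$ of $-\log\bar a_i$ or of $-\log\bar b_i$, which are functions of $\eta_{<i}$. By the tail bound, these slabs contribute $O(\kappa)$. Where both indicators equal $1$, the mean value theorem gives
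$$|\rho_t-\rho|\le C\kappa\exp(-\one\cdot\eta-c_0e^{-r\cdot\eta}).$$
By \eqref{eq:tail} this contributes $O(\kappa)$ too, and \eqref{eq:error} follows.
\end{proof}

\section{Proof of Theorem \ref{thm:finite} using Proposition \ref{prop:cell}}\label{sec:proof}

In both cases $f_0$ is bounded and subanalytic on $S$. In case (a) the compact set $\argmin(f)$ has empty interior, since by analyticity its interior is closed. In case (b) Taylor's formula gives $f-f_0=o(\|x-x^\star\|^N)=o(f)$. So for small balls we have $f_0/2\le f\le2f_0$, and
$$\omega(s):=\sup\{|f/f_0-1|:\ 0<f_0\le s\}\longrightarrow0\quad\text{as }s\to0 .$$
If $f$ is $\mathcal C^{N+1}$ then $\omega(s)=O(s^{1/N})$, and in case (a) $\omega=0$. In all cases $f_0$ is positive on each cell, being prepared and not identically zero.

By \eqref{eq:local}, the complement of $S$ and the cells discarded at step 2 contribute $O(e^{-c/t})$ to $Z_t$. Some cell remains, because the cells are dense in $S$ and $\inf_Sf=0$. On a remaining cell $A$, with data $\lambda$ and $I$, we have
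$$|e^{-f/t}-e^{-f_0/t}|\le\omega(f_0)\,\frac{f_0}t\,e^{-f_0/(2t)}\le C\omega(f_0)\,e^{-f_0/(4t)} .$$
Separate the regions $f_0\le\sqrt t$ and $f_0>\sqrt t$, and apply Proposition \ref{prop:cell} at temperature $4t$. This gives
$$\int_A|e^{-f/t}-e^{-f_0/t}|\le C\omega(\sqrt t)\,t^\lambda\tau^{|I|}+Ce^{-1/(4\sqrt t)} .$$
Thus Proposition \ref{prop:cell} holds with $f$ in place of $f_0$, with an additional error $O(\omega(\sqrt t)+t)$. Points 1 and 3 follow, and the mass of the cell is equivalent to $\vol(P)\,(\int e^{-g})\,t^\lambda\tau^{|I|}$.

Finally we sum over the cells. A cell with a larger $\lambda$ than the cells kept has relative mass $O(t^c)$. A cell with the same $\lambda$ and a smaller $|I|$ can exist only if $n\ge1$, and has relative mass $O(1/\tau)$. This proves points 2 and 4. \qed

\section{Infinitely flat minima}\label{sec:flat}

We now prove Theorem \ref{thm:tame}. No Taylor expansion is available, so we first write $X_t$ as a tame image of a random point of the unit cube. We then take logarithms of each coordinate of this image until it has a non-degenerate limit.

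\subsection{Two properties of tame functions}

\begin{lemma}\label{lem:limit}
Let $\psi_t$ be a tame family of real functions on an open set. Near each point outside a closed tame null set, $\psi_t$ is $\mathcal C^1$ for small $t$, and one of the following holds. Either $\psi_t$ tends uniformly to $+\infty$, or it tends uniformly to $-\infty$, or it converges in $\mathcal C^1$ to a tame function.
\end{lemma}

\begin{proof}
Take a cell decomposition with $t$ as the last variable. Over each open cell of the base, we may assume that $\psi$ is $\mathcal C^1$ and monotone in $t$ on a band $0<t<t_0(u)$, with $t_0$ continuous. We may also assume that its limit is either finite and continuous, or identically $\pm\infty$. By Dini's theorem the convergence is locally uniform. The same applies to the partial derivatives of $\psi_t$. Where $\psi_t$ has a finite limit, they cannot tend to $\pm\infty$ uniformly on a ball, by the mean value theorem.
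\end{proof}

In particular, if a tame family tends to $0$ almost everywhere on an open set, so do its derivatives. The next lemma is proved in Appendix \ref{app}.

\begin{lemma}\label{lem:relation}
Let $F(p,y)$ be tame, with $p\in\R^m$ and $y\in\R$. Let $\kappa_0,\kappa_1,\dots$ be semialgebraic functions of $F$ and its derivatives in $y$, each involving finitely many derivatives. Then there are $N$, $C$ and a finite set $\Gamma\subset\R^{N+1}\setminus\{0\}$ with the following property. For each $p$ and all but finitely many $y$, either one of $\kappa_0,\dots,\kappa_N$ vanishes, or
\begin{equation}\label{eq:relation}
\Big|\sum_{k=0}^Nr_k\log|\kappa_k|\Big|\le C\quad\text{for some }r\in\Gamma .
\end{equation}
\end{lemma}

\subsection{A tame quantile map}

\begin{lemma}\label{lem:primitive}
Let $F(p,y)\ge0$ be tame. There are a constant $C$ and a tame function $\widetilde F\ge0$ such that $F\le\widetilde F\le CF$ for each $p$ and all but finitely many $y$, and such that $\int_{-\infty}^y\widetilde F(p,s)\,ds\in[0,\infty]$ is tame.
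\end{lemma}

\begin{proof}
It is enough to partition $\{F>0\}$ into cells, and to find on each cell with interval fibres a tame $G$, of class $\mathcal C^1$ in $y$, with $F\le\partial_yG\le CF$. Indeed, we then put $\widetilde F=\partial_yG$ on these cells and $\widetilde F=0$ elsewhere, and the integral is a finite sum of increments of the functions $G$.

Let $D=F^{-1}\partial_y$. We need $DG$ to lie between two positive constants. Define
$$y_0=y,\qquad\kappa_0=Dy=1/F,\qquad y_{k+1}=\log|\kappa_k|,\qquad\kappa_{k+1}=Dy_{k+1}=D\kappa_k/\kappa_k,$$
with $\kappa_{k+1}=0$ where $\kappa_k=0$. Take $N,C,\Gamma$ from Lemma \ref{lem:relation}. Choose $\varepsilon\in(0,1)$ so that $\sum_{k>j}|r_k|\varepsilon^{k-j}\le|r_j|/2$ for each $r\in\Gamma$, where $r_j$ is the first non-zero entry of $r$. After a cell decomposition, $F$ is sufficiently smooth and $\kappa_0,\dots,\kappa_{N+1}$ have constant signs on each cell. We may also assume that one of the following cases holds on the whole cell.

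\smallskip
$\triangleright$ \emph{For some $k\le N$, $\kappa_k\ne0$ and $\kappa_{k+1}=0$.} Then $\kappa_k$ does not depend on $y$, and we take $G=y_k/\kappa_k$. In the remaining cases none of $\kappa_0,\dots,\kappa_{N+1}$ vanishes.

\smallskip
$\triangleright$ \emph{For some $1\le k\le N$, $\varepsilon<|\kappa_{k+1}/\kappa_k|\le3$.} Since $D(1/\kappa_k)=-\kappa_{k+1}/\kappa_k$, we take $G=\pm1/\kappa_k$.

\smallskip
$\triangleright$ \emph{For some $1\le k\le N$, $|\kappa_{k+1}/\kappa_k|>3$.} Let $R=\kappa_{k-1}/\kappa_k$. Then $DR=\kappa_{k-1}(1-\kappa_{k+1}/\kappa_k)$, so $|DR|\ge2|Dy_{k-1}|$. On a fibre, $R$ is monotone and has constant sign. At the end of the fibre where $|R|$ is smallest, $y_{k-1}$ therefore has a finite limit $a(p)$, and $|y_{k-1}-a|\le|R|/2$. The function $G=(y_{k-1}-a)/\kappa_{k-1}$ satisfies
$$DG=1-(y_{k-1}-a)/R\in[\tfrac12,\tfrac32].$$

$\triangleright$ \emph{For all $1\le k\le N$, $|\kappa_{k+1}/\kappa_k|\le\varepsilon$, and \eqref{eq:relation} holds with a fixed $r$.} Let $r_j$ be its first non-zero entry. The bounded function $w=\sum r_k\log|\kappa_k|$ satisfies
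$$|Dw|=\Big|\sum r_k\kappa_{k+1}\Big|\ge\tfrac12|r_j|\,\big|D\log|\kappa_j|\big|>0 .$$
So $w$ is monotone, and $\log|\kappa_j|$ varies by at most $4C/|r_j|$ on each fibre. We choose a tame point $y_*(p)$ in the fibre and take $G=y_j/\kappa_j(p,y_*(p))$.
\end{proof}

A map is \emph{triangular} if its $i$-th coordinate depends only on the first $i$ variables. The next construction imitates the Rosenblatt transform \cite{rosenblatt}.

\begin{proposition}\label{prop:quantile}
Under the assumptions of Theorem \ref{thm:tame}, there is a tame family of triangular maps $\Phi_t:(0,1)^d\to\R^d$, with $\Phi^i_t$ strictly increasing in $u_i$, such that $X_t$ has the law of $\Phi_t(W_t)$. Here $W_t$ has a density proportional to a tame function $\vartheta_t$ with $c\le\vartheta_t\le1$.
\end{proposition}

\begin{proof}
Put $F_d(t,x)=e^{-f(x)/t}$. For $i=d,\dots,1$, let $\widetilde F_i$ be obtained from $F_i(t,x_1,\dots,x_i)$ by Lemma \ref{lem:primitive} in the variable $x_i$. Let $F_{i-1}=\int\widetilde F_i\,dx_i$ if this is finite, and $F_{i-1}=0$ otherwise. These functions are tame. By Fubini's theorem and downward induction, the integral of each $F_i$ is comparable to $Z_t$, and $\int\widetilde F_i\,dx_i$ is finite for almost every $x_{<i}$. In particular $F_0(t)>0$.

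Let $K_i=\widetilde F_i/F_{i-1}$ where $F_{i-1}>0$, and $K_i=1_{(0,1)}(x_i)$ elsewhere. This is a probability density in $x_i$ with a tame distribution function. The product $\nu_t=K_1\cdots K_d$ is a probability density on $\R^d$. Where all the $F_i$ are positive,
$$\nu_t=\frac{F_d}{F_0}\prod_{i=1}^d\frac{\widetilde F_i}{F_i}.$$
At almost every other point, $\nu_t$ and $F_d$ both vanish. Thus $F_d\le F_0\nu_t\le CF_d$ almost everywhere.

Define $\Phi_t^i(u)$ recursively as the smallest $u_i$-quantile of $K_i(t,\Phi_t^1(u),\dots,\Phi_t^{i-1}(u),\cdot)$. Then $\Phi_t$ is tame and triangular, with the required monotonicity, and it sends the uniform law to $\nu_t$. We take $\vartheta_t=(F_d/(F_0\nu_t))\circ\Phi_t$, modified on a tame null set.
\end{proof}

The function $\vartheta_t$ converges pointwise, so $W_t$ converges in total variation to a variable $W$ with a positive tame density. For a tame family $\phi_t$, the map $\phi_t\circ\Phi_t$ converges pointwise in $[-\infty,\infty]^q$. This proves the last assertion of Theorem \ref{thm:tame}.

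\subsection{Taking logarithms}

\begin{proposition}\label{prop:logs}
Fix $i$, and write $u=(v,s)\in(0,1)^{i-1}\times(0,1)$. Up to a null set, $(0,1)^i$ is a finite disjoint union of open tame cells with the following property. On each of them there is an expression $\Lambda^i_t$ of the form \eqref{eq:logaffine}, with $\ell_0=\Phi_t^i$ and tame coefficients depending on $(t,v)$, which converges together with $\partial_s\Lambda_t^i$, locally uniformly, to a function $\Lambda^i$ with $\partial_s\Lambda^i>0$.
\end{proposition}

\begin{proof}
A prime denotes $\partial_s$. Let $\kappa_0=(\Phi_t^i)'$, which is positive almost everywhere, and $\kappa_{k+1}=\kappa_k'/\kappa_k$, with $\kappa_{k+1}=0$ where $\kappa_k=0$. We subdivide the cube repeatedly and discard null sets.

Suppose that on a cell we have constructed $\ell_k$ with $\ell_k'/\kappa_k\to1$ almost everywhere. This holds for $k=0$. Put $\chi=\ell_k''/\ell_k'$. Lemma \ref{lem:limit}, applied to $\log(\ell_k'/\kappa_k)$, gives $\chi-\kappa_{k+1}\to0$ almost everywhere. After a subdivision we may assume that, on each compact subset of the cell and for small $t$, $\ell_k$ is $\mathcal C^2$ with $\ell_k'\ne0$. We may also assume that $\chi$ converges locally uniformly to a continuous function, to $+\infty$ or to $-\infty$. Let $s_*=s_*(v)$ be the midpoint of the fibre.

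\medskip
\textbf{Finite limit.} We stop, and take
$$\Lambda_t^i=\frac{\ell_k(s)-\ell_k(s_*)}{\ell_k'(s_*)}=\int_{s_*}^s\exp\Big(\int_{s_*}^\sigma\chi\Big)d\sigma .$$
This converges as required.

\medskip
\textbf{Infinite limit.} Suppose that $\chi\to+\infty$; the other sign is symmetric. Let $s_t(v)$ be the infimum of the points $\sigma<s_*$ of the fibre such that, on $[\sigma,s_*]$, $\ell_k$ is $\mathcal C^2$ with $\ell_k'\ne0$ and $\chi\ge0$. It is tame, and tends to the left end of the fibre. As $|\ell_k'|$ is non-decreasing on $(s_t,s_*]$, the function $\ell_k$ has a finite right limit $a_k(t,v)$ at $s_t$. For each $s$ in the fibre and small $t$,
$$0<\frac{\ell_k(s)-a_k}{\ell_k'(s)}=\int_{s_t}^s\exp\Big(-\int_\sigma^s\chi\Big)d\sigma ,$$
and this tends to $0$ by dominated convergence. Put $\ell_{k+1}=\log|\ell_k-a_k|$. The quantity above is $1/\ell_{k+1}'$, and its derivative is $1-\chi/\ell_{k+1}'$. By Lemma \ref{lem:limit} this derivative tends to $0$ almost everywhere. Hence $\ell_{k+1}'/\kappa_{k+1}\to1$, and we can continue.

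\medskip
\textbf{Termination.} Take $N$ and $\Gamma$ from Lemma \ref{lem:relation} applied to $\Phi^i$, with parameters $(t,v)$. Suppose that the second case occurs $N+1$ times in a row. Then $\kappa_1,\dots,\kappa_{N+1}$ all tend to $\pm\infty$ almost everywhere on some cell. By Lemma \ref{lem:limit},
$$\kappa_{k+1}/\kappa_k=-(1/\kappa_k)'\to0\qquad(1\le k\le N).$$
Since $\Gamma$ is finite, there is an $r\in\Gamma$ such that $w=\sum r_k\log|\kappa_k|$ has a finite limit on a non-empty open set. So $w'$ has a finite limit almost everywhere on that set. But $w'=\sum r_k\kappa_{k+1}\sim r_j\kappa_{j+1}$, where $r_j$ is the first non-zero entry of $r$, and this tends to $\pm\infty$. This is a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:tame}}

Intersect the partitions of Proposition \ref{prop:logs} for $i=1,\dots,d$. Up to a null set, this splits $(0,1)^d$ into finitely many non-empty open tame sets $O$. On each we have triangular maps $\Lambda_t\to\Lambda$, where $\Lambda$ is injective and has a positive Jacobian almost everywhere.

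Let $O_t$ be the set of $u\in O$ such that, for every $i$, $\Lambda_t^i(u_{<i},\cdot)$ is $\mathcal C^1$ with positive derivative on the segment from $u_i$ to the midpoint $s_*(u_{<i})$. This family is tame, and $\Lambda_t$ is injective on $O_t$. Each compact subset of $O$ lies in $O_t$ for small $t$. Put
$$A_t=\Phi_t(O_t),\qquad\Psi_t=\Lambda_t\circ\Phi_t^{-1}.$$
Since $\Phi_t$ is triangular and strictly increasing in each diagonal variable, $u_{<i}$ is a tame function of $(t,x_{<i})$. So $\Psi_t$ is log-affine with tame coefficients. The sets $A_t$ are disjoint, and $\pi_t(A_t)\to\mathbb P(W\in O)>0$. These limits add up to $1$.

Let $\varrho_t$ and $\varrho$ be the densities of $W_t$ and $W$. On the event $W_t\in O_t$, the variable $\Lambda_t(W_t)$ has density $m_t=(\varrho_t/\det D\Lambda_t)\circ\Lambda_t^{-1}$. On the event $W\in O$, the variable $\Lambda(W)$ has the tame density $m=(\varrho/\det D\Lambda)\circ\Lambda^{-1}$.

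By Lemma \ref{lem:limit}, near almost every $u\in O$ we have $\Lambda_t\to\Lambda$ in $\mathcal C^1$ and $\varrho_t\to\varrho$ uniformly, with $\varrho$ continuous. The inverse function theorem gives points $u_t\to u$ with $\Lambda_t(u_t)=\Lambda(u)$. Hence $m_t(\Lambda(u))\to m(\Lambda(u))$, and so $\int(m-m_t)^+\to0$ by dominated convergence. As $\int m_t\to\int m$, we conclude that $\int|m_t-m|\to0$. \qed

\section{Counter-examples and proof of Theorem \ref{thm:sharp}}\label{sec:counter}

\begin{lemma}\label{lem:steep}
Let $E$ be continuous and increasing to $+\infty$. Assume that $\log_jE(as)/\log_jE(s)\to\infty$ as $s\to\infty$, for all $a>1$ and $0\le j<k$. Let $Y_t$ be real random variables with $|Y_t|=1/E(\sigma_tW_t)$ with probability tending to $1$, where $\sigma_t\to\infty$ and $W_t$ converges in total variation to a density on $(0,\infty)$. Consider an expression \eqref{eq:logaffine} in $Y_t$ with $r<k$ logarithms and arbitrary coefficients depending on $t$. Along no sequence $t\to0$ does it converge in law, conditionally on events of probability bounded below, to an atomless law on $\R$.
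\end{lemma}

\begin{proof}
Fix the sign of $Y_t$. For $u>0$ put $G_0=1/E(\sigma_tu)$ and $G_j=\log_jE(\sigma_tu)$ for $j\ge1$. For $j<k$, the ratio of the values of $G_j$ at two distinct points tends to $0$ or to $\infty$, according to their order. So for any numbers $e_t\in[0,\infty]$ there is a subsequence and a threshold in $[0,\infty]$ such that $e_tG_j\to0$ on one side of the threshold and $e_tG_j\to\infty$ on the other.

We claim that along a subsequence, $(0,\infty)$ splits into finitely many intervals inside each of which, pointwise,
$$\ell_r-a_r=c_t+d_tG_j\,(1+o(1))\quad\text{with }j\le r .$$
This is clear for $r=0$. For the induction step, use the threshold for $e_t=|d_t/c_t|$. On one side, the logarithm of the absolute value is $\log|c_t|+(d_t/c_t)G_j(1+o(1))$. On the other it is $\log|d_t|\pm G_{j+1}(1+o(1))$. This proves the claim.

The final expression $b(\ell_r-a_r)$ has the same form. The threshold for $e_t=|d_t|/(1+|c_t|)$ shows that, along a subsequence, it tends to $\pm\infty$ on one side and to $\lim c_t$ on the other. So its unconditional limit law is carried by finitely many points of $[-\infty,\infty]$. A conditional limit is bounded by a multiple of this law.
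\end{proof}

The first coordinate of a normal form is an expression in $(X_t)_1$ whose coefficients depend only on $t$. So Lemma \ref{lem:steep} applies to it.

\medskip
\textbf{Point 1.} For \eqref{eq:example}, the density of $(X_t)_1$ is proportional to
$$e^{-x^6/t}J(x/\sqrt t)^2,\qquad\text{where}\quad J(s)=\int_\R e^{-(s-y^2)^2}dy .$$
We have $J(s)\sim\sqrt{\pi/s}$ as $s\to+\infty$, and $J(s)\le Ce^{-s^2}$ for $s\le0$. The density is thus asymptotically proportional to $1/x$ for $t^{1/2}\ll x\ll t^{1/6}$, and the rest of the mass is negligible. So $\log(X_t)_1/\log t$ converges in total variation to $\mathcal U[\frac16,\frac12]$.

Given $(X_t)_1=x\gg\sqrt t$, the other two coordinates are independent, with density proportional to $e^{-(x-y^2)^2/t}$. Laplace's method gives \eqref{eq:exlimit}. The event $0<(X_t)_1<\sqrt t$ has probability of order $1/\tau$ and lies outside the support of the limit, which proves Remark 5.

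Lemma \ref{lem:steep} with $E=\exp$ and $k=1$ excludes depth $0$. Suppose that an affine image $\Psi_t(X_t)$ converges to a density, and write $x_1=a_t+b_t\cdot\Psi_t(x)$. Along a subsequence on which $b_t/\|b_t\|$ converges, $((X_t)_1-a_t)/\|b_t\|$ has an atomless limit. The lemma excludes this too.

\medskip
\textbf{Points 2 and 3.} For point 2, let $E=\exp_k$. For point 3, let $E$ be a definable function that eventually exceeds every $\exp_j$. The structure then defines $\exp$ \cite{miller}. For each $j$, the definable function $G=\log_jE$ exceeds every power, so $sG'(s)/G(s)\to\infty$. In this case the growth assumption of Lemma \ref{lem:steep} therefore holds for all $k$.

Let $L=E^{-1}$. In both cases $L\to\infty$ and $L(s)=O(\log\log s)$. Since definable functions have limits, it follows that $s^{-3/2}\le L'(s)\le C/(s\log s)$ for large $s$. In particular $L(s^a)=L(s)+O(1)$ for each $a>0$. The function $w(x)=x^{-2}L'(1/x)$ is continuous and satisfies $x^{-1/2}\le w\le x^{-1}$ on some interval $(0,x_0]$. Define
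$$f(x,y)=\frac{|y|}{w(|x|)}+y^2+\frac1{E(1/|x|)}\qquad(0<|x|\le x_0).$$
Extend it by $f(0,y)=y^2$, and by $f(x,y)=f(x_0,y)+|x|-x_0$ for $|x|>x_0$.

For $0<x\le x_0$, the marginal $m_t(x)=\int e^{-f(x,y)/t}dy$ is at most $\min(2tw(x),\sqrt{\pi t})$. On $[t^{1/4},1/L(t^{-2})]$ we have $tw^2\le t^{1/2}$ and $1/E(1/x)\le t^2$, so $m_t\sim2tw$ uniformly there. Put $\sigma_t=L(1/t)$, and note that $w(x)dx=-dL(1/x)$. On that interval, $L(1/x)$ ranges from $L(L(t^{-2}))=o(\sigma_t)$ to $\sigma_t+O(1)$.

The intervals $(0,t)$, $(t,t^{1/4})$ and $(1/L(t^{-2}),x_0)$ carry masses $O(t^{3/2})$, $O(t)$ and $o(t\sigma_t)$ respectively, and the mass beyond $x_0$ is exponentially small. Hence $L(1/|(X_t)_1|)/\sigma_t$ converges in total variation to $\mathcal U[0,1]$. Lemma \ref{lem:steep} gives both points.

\medskip
\textbf{Point 4.} Let $f(x,y)=(1+x^2)(x-y^2)^2+\phi(y)$. Here $\phi$ is smooth, positive away from $0$ and equal to $y^2$ for large $|y|$, and near $0$
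$$\phi(y)=\exp\left(-\frac{2+\operatorname{sgn}(y)\sin\log\log(1/|y|)}{y^2}\right).$$
The Taylor polynomial of order $4$ is $(x-y^2)^2+x^4$, so the minimum is strict polynomial of order $4$.

The integral of $e^{-(1+x^2)(x-y^2)^2/t}$ in $x$ is at most $\sqrt{\pi t}$, and is equivalent to $\sqrt{\pi t}$ as $t,y\to0$. Put $s_t=\sin\log\log\sqrt\tau$. For $y=\pm\zeta/\sqrt\tau$, with $\zeta$ in a compact subset of $(0,\infty)$,
$$\phi(y)/t=\exp\big(\tau\,[1-(2\pm s_t+o(1))/\zeta^2]\big).$$
The range $\zeta\ge2$ is negligible. Therefore
$$\pi_t(y>0)=\frac{\sqrt{2+s_t}}{\sqrt{2+s_t}+\sqrt{2-s_t}}+o(1),$$
which has no limit. On the other hand, for a definable normal form the indicator of $\Psi_{j,t}(A_{j,t}\cap\{y>0\})$ would converge pointwise, and $\pi_t(y>0)$ would converge. \qed

\appendix

\section{Derivatives of tame functions}\label{app}

We prove Lemma \ref{lem:relation} from two published results.

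The first is due to Lion and Speissegger \cite{LS}. It combines their model completeness theorem, their fibre cutting lemma and their decomposition of nested Pfaffian sets into Rolle leaves. \emph{Every set definable in $\mathcal P$ is a finite union of sets $\Pi(V)$, where $V$ is a $\mathcal P$-definable integral manifold of an $\mathcal R_0$-definable distribution, and $\Pi$ is a coordinate projection whose restriction to $V$ is an immersion.}

The second is the valuation inequality \cite{vdD97}. Let $\mathbb K$ be the field of exponents of $\mathcal R_0$. Give each elementary extension of $\mathcal R_0$ the valuation whose ring is the convex hull of $\R$. \emph{If the extension is the definable closure of $N$ elements, then its value group has dimension at most $N$ over $\mathbb K$.}

\begin{proof}[Proof of Lemma \ref{lem:relation}]
We say that an identity holds \emph{generically} if it holds for each $p$ and all but finitely many $y$.

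Split the graph of $F$ into $\mathcal C^1$ cells, each the graph of a $\mathcal C^1$ function on a $\mathcal C^1$ cell, and apply the first result to each of them. We obtain finitely many integral manifolds $V_j$ of distributions $\mathcal D_j$, on which the projection to $(p,y)$ is an immersion. By definable choice, each $(p,y)$ has a lift $z(p,y)$ in some $V_j$, and $F(p,y)$ is one of its coordinates.

Generically, $\partial_yz$ is then the unique vector of $\mathcal D_j(z)$ that projects to $(0,1)$. We pad $z$ with zeros and add $j$ as a last coordinate. This gives a $\mathcal P$-definable map $z$ with values in some $\R^N$, and an $\mathcal R_0$-definable vector field $\mathcal V$ on $\R^N$, such that $\partial_yz=\mathcal V(z)$ generically.

Let $\phi:\R^N\to\R$ be $\mathcal R_0$-definable, and decompose $\R^N$ into $\mathcal C^1$ cells on which $\phi$ is $\mathcal C^1$. Let $\phi^*(z)$ be the derivative of $\phi$ along $\mathcal V(z)$ if this vector is tangent to the cell of $z$, and $0$ otherwise. Then $\phi^*$ is $\mathcal R_0$-definable. Each curve $z(p,\cdot)$ is piecewise $\mathcal C^1$ and lies piecewise in one cell, so $\partial_y(\phi(z))=\phi^*(z)$ generically. By induction, each derivative $\partial_y^jF$ is generically an $\mathcal R_0$-definable function of $z$. Hence $\kappa_k=H_k(z)$ generically, with $H_k$ definable in $\mathcal R_0$.

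Suppose that no finite set $\Gamma\subset\mathbb K^{N+1}\setminus\{0\}$ and no constant $C$ give \eqref{eq:relation} at all points $z\in\R^N$ where $H_0,\dots,H_N$ are non-zero. By the compactness theorem there is a point $z$, in an elementary extension of $\mathcal R_0$, at which the $H_k$ are non-zero and every product $\prod_k|H_k(z)|^{r_k}$ with $r\in\mathbb K^{N+1}\setminus\{0\}$ is infinite or infinitesimal. The valuations of $H_0(z),\dots,H_N(z)$ are then linearly independent over $\mathbb K$. These $N+1$ elements lie in the definable closure of the $N$ coordinates of $z$, which contradicts the valuation inequality.
\end{proof}

\end{document}
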